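\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[BSDEs with jumps: a short proof]
{Existence and uniqueness for BSDEs with jumps:\\ a short proof by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the wellposedness theorem of Papapantoleon, Possama\"i
and Saplaouras for multidimensional BSDEs with a stochastic Lipschitz generator,
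a possibly infinite random horizon and stochastically discontinuous driving
martingales. The linear equation is estimated on each level set of the
integrated Lipschitz coefficient, and the exponential weight is produced at the
end by integrating over the level. In the same weighted spaces, the threshold
for the jumps of this coefficient rises from $1/(18\e)$ to the optimal value $1$.
\end{abstract}

\maketitle

\section{Introduction}

Linear backward stochastic differential equations (BSDEs) go back to Bismut
\cite{Bi}, and the Lipschitz theory in a Brownian filtration to Pardoux and Peng
\cite{PP}. El Karoui and Huang \cite{EH} allowed a general driving martingale, a
random horizon and random Lipschitz coefficients. They measured the solution
with the weight $\e^{\beta A}$, where $A$ integrates these coefficients against
the clock $C$ of the equation. Their clock is continuous.

When $C$ jumps, existence and uniqueness can both fail, as Confortola, Fuhrman
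and Jacod \cite{CFJ} showed. The positive results of Cohen and Elliott \cite{CE}
and Bandini \cite{Ba} therefore restrict the jumps. Papapantoleon, Possama\"i
and Saplaouras \cite[Theorem 3.5]{PPS} extended the theorem of \cite{EH} to
arbitrary filtrations under a bound $\Delta A\le\Phi$. Their condition becomes
$\Phi<1/(18\e)$ as $\beta\to\infty$. Possama\"i and Rodrigues \cite{PR} later
reached $\Phi<1$ in spaces weighted by stochastic exponentials, and
Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST} independently obtained
estimates with weights of that kind.

In this paper we prove the theorem of \cite{PPS}, for both of its norms, from
the identity
\begin{equation}\label{eq:cake}
 \int_\R \one_{\{x\ge a\}}\,\e^{\lambda a}\,\ud a=\frac{\e^{\lambda x}}{\lambda},
 \qquad \lambda>0,\ x\in[0,\infty].
\end{equation}
By \eqref{eq:cake}, it suffices to bound the \emph{unweighted} norm of the
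solution on each set $\{A\ge a\}$. This set is a half-line starting at a
predictable time. On it, both the solution of the linear equation and the
increment of its martingale part are orthogonal projections of the remaining
data, so one Cauchy--Schwarz inequality controls both. The only jump of $A$ that
costs anything is the one at the left endpoint of the half-line.

Section \ref{sec:prel} sets up the framework. Section \ref{sec:bsde} states the
theorem, compares it with earlier work and proves it. The whole argument
consists of Lemma \ref{lem:path} and Subsections \ref{sec:est} and
\ref{sec:proof}. So that no result of \cite{PPS} is needed, the Appendix derives
the usual orthogonal decomposition of martingales from textbook facts.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm and $\|z\|^2:=\Tr[z^\top z]$ for
matrices. The integral $\int_s^t$ is taken over $(s,t]\cap\R_+$, no integrator
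charges $\{0\}$, and $0\cdot\infty:=0$.

\section{Preliminaries}\label{sec:prel}

\subsection{The stochastic basis}
Let $(\Omega,\G,(\G_t)_{t\ge0},\mathbb P)$ satisfy the usual conditions, with
$\G_\infty:=\bigvee_t\G_t$, and let $T$ be a stopping time with values in
$[0,\infty]$. All martingales, all increasing processes and the process $Y$ below
are c\`adl\`ag and stopped at $T$, so $T$ and $\infty$ are interchangeable as
terminal times. The left limit of a process at $0$ is its value at $0$, and
$\G_{0-}:=\G_0$. We denote by $\mathcal H^2(\R^d)$ the $\R^d$-valued martingales
that are bounded in $L^2$. We use two classical facts.
\begin{enumerate}[label=\textbf{(P\arabic*)}]
\item\label{P1} If $\tau$ is a predictable time, that is, if
 $\llbracket\tau,\infty\llbracket$ is a predictable set, and
 $M\in\mathcal H^2(\R^d)$, then
 $\E[M_T|\G_{\tau-}]=\E[M_\tau|\G_{\tau-}]=M_{\tau-}$ on $\{\tau<\infty\}$
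 \cite[I.2.27]{JS}.
\item\label{P2} If $R\ge0$ is integrable and $B$ is a bounded adapted increasing
 process with $B_0=0$, then $\E\int_0^T\E[R|\G_t]\,\ud B_t=\E[RB_T]$
 (\cite[I.3.12]{JS} and monotone convergence).
\end{enumerate}

\subsection{Stochastic integrals and orthogonal decompositions}\label{sec:int}
Fix $X^\circ\in\mathcal H^2(\R^m)$ and a purely discontinuous
$X^\natural\in\mathcal H^2(\R^n)$. Let $\mu$ be the jump measure of
$X^\natural$, $\nu$ its compensator, $\widetilde\mu:=\mu-\nu$ and
$D:=\{\Delta X^\natural\ne0\}$. We make the two standing assumptions of
\cite{PPS}. The first is $M_\mu[\Delta X^\circ|\widetilde{\mathcal P}]=0$. It
means that
\begin{equation}\label{eq:orth}
 \E\sum_{t>0}\one_D(t)\,W_t(\Delta X^\natural_t)\,\Delta X^\circ_t=0
\end{equation}
for every real predictable function $W$ that makes the sum absolutely
integrable. The second is that
\begin{equation}\label{eq:clock}
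 \ud\langle X^\circ\rangle_t=c_tc_t^\top\,\ud C_t,\qquad
 \nu(\ud t,\ud x)=K_t(\ud x)\,\ud C_t,
\end{equation}
for a predictable increasing process $C$, a predictable $m\times m$ matrix $c$
and a predictable kernel $K$.

For Borel $u:\R^n\to\R^d$, put $\widehat u_t:=\int u(x)\,\nu(\{t\}\times\ud x)$
and
\[
 \tn{u}_t^2:=\int_{\R^n}|u(x)-\widehat u_t|^2K_t(\ud x)
 +\one_{\{\Delta C_t>0\}}\frac{1-\nu(\{t\}\times\R^n)}{\Delta C_t}\,|\widehat u_t|^2,
\]
with $\tn u_t:=\infty$ if $\widehat u_t$ is undefined. Let $\mathbb H^{2,\circ}$
consist of the predictable $\R^{d\times m}$-valued processes $Z$ with
$\E\int_0^T\|Z_tc_t\|^2\ud C_t<\infty$. Let $\mathbb H^{2,\natural}$ consist of
the $\R^d$-valued predictable functions $U$ with
$\E\int_0^T\tn{U_t}_t^2\,\ud C_t<\infty$. In both spaces, elements at distance
zero are identified. The integrals $Z\cdot X^\circ$ and $U\star\widetilde\mu$
belong to $\mathcal H^2(\R^d)$, and by \cite[III.6.4 and II.1.33]{JS},
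\begin{equation}\label{eq:iso}
 \ud\Tr\langle Z\cdot X^\circ\rangle_t=\|Z_tc_t\|^2\ud C_t,\qquad
 \ud\Tr\langle U\star\widetilde\mu\rangle_t=\tn{U_t}_t^2\,\ud C_t.
\end{equation}
Let $\mathcal H^{2,\perp}$ consist of the $N\in\mathcal H^2(\R^d)$ with $N_0=0$
whose predictable bracket with each of these integrals vanishes. The following
decomposition, which is also the starting point of \cite{PPS}, is proved in the
Appendix.

\begin{lemma}\label{lem:dec}
The map $(Z,U,N)\mapsto M:=Z\cdot X^\circ+U\star\widetilde\mu+N$ is a linear
bijection from
$\mathbb H^{2,\circ}\times\mathbb H^{2,\natural}\times\mathcal H^{2,\perp}$ onto
$\{M\in\mathcal H^2(\R^d):M_0=0\}$, and
\[
 \ud\Tr\langle M\rangle_t
 =\big(\|Z_tc_t\|^2+\tn{U_t}_t^2\big)\ud C_t+\ud\Tr\langle N\rangle_t .
\]
\end{lemma}

\subsection{Weighted spaces}
Let $A$ be a real-valued predictable increasing process with $A_0=0$ and
$\Delta A\le\Phi$. Its terminal value $A_T$ may be infinite. For $\beta>0$, let
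$\mathbb L^2_\beta$ be the space of $\R^d$-valued $\G_T$-measurable variables
$\xi$, and $\mathbb L^2_\beta(A)$ the Hilbert space of $\R^d$-valued progressive
processes $g$, for which, respectively,
\[
 \|\xi\|^2_{\mathbb L^2_\beta}:=\E\big[\e^{\beta A_T}|\xi|^2\big]<\infty,\qquad
 \|g\|^2_{A,\beta}:=\E\int_0^T\e^{\beta A_t}|g_t|^2\ud A_t<\infty .
\]
Note that such a $\xi$ vanishes on $\{A_T=\infty\}$.

A \emph{quadruple} $S=(Y,Z,U,N)$ consists of an adapted c\`adl\`ag
$\R^d$-valued process $Y$ and a triple as in Lemma \ref{lem:dec}. We always
write $M$ for the martingale associated with that triple, and we set
\begin{align*}
 \|S\|_\beta^2&:=\|Y\|_{A,\beta}^2
   +\E\int_0^T\e^{\beta A_t}\ud\Tr\langle M\rangle_t,\\
 \|S\|_{\star,\beta}^2&:=\E\sup_{t}\e^{\beta A_t}|Y_t|^2
   +\E\int_0^T\e^{\beta A_t}\ud\Tr\langle M\rangle_t .
\end{align*}
For $A$ as in \ref{F4} below, Lemma \ref{lem:dec} shows that these are exactly
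the two norms of \cite{PPS}.

\subsection{A pathwise lemma}

\begin{lemma}\label{lem:path}
Let $\gamma>0$ and $\kappa:=\Phi+1/\gamma$. For every $t\ge0$,
\[
 \frac{\e^{-\gamma A_T}}{\gamma}+\int_{(t,\infty)}\e^{-\gamma A_s}\ud A_s
 \le\frac{\e^{-\gamma A_t}}{\gamma},\qquad
 \frac{\e^{-\gamma A_T}}{\gamma}+\int_{[t,\infty)}\e^{-\gamma A_s}\ud A_s
 \le\kappa\,\e^{-\gamma A_t}.
\]
\end{lemma}

\begin{proof}
The measure $-\ud(\e^{-\gamma A})$ equals $\gamma\e^{-\gamma A}\ud A$ off the
jump times of $A$. It gives a jump time $s$ the mass
$\e^{-\gamma A_s}(\e^{\gamma\Delta A_s}-1)\ge\gamma\e^{-\gamma A_s}\Delta A_s$.
Integrating over $(t,\infty)$ proves the first inequality. The point $t$ adds at
most $\Phi\e^{-\gamma A_t}$, which proves the second.
\end{proof}

\section{BSDEs driven by stochastically discontinuous martingales}\label{sec:bsde}

We consider the equation
\begin{equation}\label{eq:bsde}
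 Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,U_s)\,\ud C_s-\int_t^TZ_s\,\ud X^\circ_s
 -\int_t^T\!\!\int_{\R^n}U_s(x)\,\widetilde\mu(\ud s,\ud x)-\int_t^T\ud N_s .
\end{equation}

\subsection{Formulation of the problem}
Following \cite{PPS}, the data are called \emph{standard under $\hat\beta>0$} if
they satisfy the following conditions.
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} $X^\circ$, $X^\natural$ and $C$ are as in Subsection
 \ref{sec:int}.
\item\label{F2} $\xi\in\mathbb L^2_{\hat\beta}$.
\item\label{F3} The $\R^d$-valued process $f(\cdot,y,z,U_\cdot)$ is progressive
 for all $(y,z,U)\in\R^d\times\R^{d\times m}\times\mathbb H^{2,\natural}$. There
 are predictable processes $r,\theta^\circ,\theta^\natural\ge0$ such that,
 outside a $\ud C\otimes\ud\mathbb P$-null set,
 \[
  |f(t,y,z,u)-f(t,y',z',u')|^2\le
  r_t|y-y'|^2+\theta^\circ_t\|(z-z')c_t\|^2+\theta^\natural_t\tn{u-u'}_t^2
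 \]
 for all $y,y',z,z'$ and all $u,u'$ with $\tn u_t,\tn{u'}_t<\infty$.
\item\label{F4} The process
 $\alpha^2:=\max\{\sqrt r,\theta^\circ,\theta^\natural\}$ is positive
 $\ud C\otimes\ud\mathbb P$-a.e., and $A:=\int_0^\cdot\alpha_s^2\,\ud C_s$ is
 real-valued with $\Delta A\le\Phi$ for a constant $\Phi>0$.\footnote{In
 \cite{PPS} the bound is required $\ud C\otimes\ud\mathbb P$-a.e. This is
 equivalent, up to an evanescent set, because each jump time of $A$ is an atom
 of $\ud C$.}
\item\label{F5}
 $\E\int_0^T\e^{\hat\beta A_t}\alpha_t^{-2}|f(t,0,0,0)|^2\,\ud C_t<\infty$.
\end{enumerate}
By continuity in $(y,z)$, the process $f(\cdot,Y,Z,U)$ agrees
$\ud C\otimes\ud\mathbb P$-a.e. with a progressive process, for every quadruple.

\begin{definition}
A \emph{solution} is a quadruple for which, almost surely, the $\ud C$-integral
in \eqref{eq:bsde} converges absolutely and \eqref{eq:bsde} holds on
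$\llbracket0,T\rrbracket$. Uniqueness is meant up to indistinguishability for $Y$
and $N$, and in $\mathbb H^{2,\circ}\times\mathbb H^{2,\natural}$ for $(Z,U)$.
\end{definition}

\subsection{Existence and uniqueness: statement}
For $0<\gamma<\beta$, let
\[
 Q(\gamma,\beta):=\frac{\beta}{\beta-\gamma}
 \Big(1+\frac1\gamma\Big)\Big(\Phi+\frac1\gamma\Big).
\]

\begin{theorem}\label{thm:main}
Let the data be standard under $\hat\beta$, and suppose that
$Q(\gamma,\hat\beta)<1$ for some $\gamma\in(0,\hat\beta)$. Then \eqref{eq:bsde}
has a solution $S$ for which both $\|S\|_{\hat\beta}$ and
$\|S\|_{\star,\hat\beta}$ are finite. Every solution for which one of these two
norms is finite equals $S$.
\end{theorem}

The hypotheses of \cite{PPS} involve the constants $M^\Phi(\hat\beta)$ and
$M^\Phi_\star(\hat\beta)$. These are the respective infima, over
$0<\gamma<\delta\le\hat\beta$, of
\[
 \frac9\delta+(2+9\delta)\frac{\e^{(\delta-\gamma)\Phi}}{\gamma(\delta-\gamma)}
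 \qquad\text{and}\qquad
 \frac8\gamma+\frac9\delta+9\delta\frac{\e^{(\delta-\gamma)\Phi}}{\gamma(\delta-\gamma)}.
\]

\begin{corollary}[{\cite[Theorem 3.5]{PPS}}]\label{cor:pps}
Let the data be standard under $\hat\beta$. The condition
$M^\Phi(\hat\beta)<\frac12$ implies that \eqref{eq:bsde} has exactly one
solution with $\|S\|_{\hat\beta}<\infty$. The condition
$M^\Phi_\star(\hat\beta)<\frac12$ implies that it has exactly one solution with
$\|S\|_{\star,\hat\beta}<\infty$.
\end{corollary}

\begin{proof}
Since $\e^x\ge1+x$ and $\gamma(\delta-\gamma)\le\delta^2/4$, both expressions
above are at least
\[
 \frac{9\delta}{\gamma(\delta-\gamma)}+\frac{9\delta\Phi}{\gamma}
 \ge\frac{36}{\hat\beta}+9\Phi .
\]
Either condition thus gives $\Phi+4/\hat\beta<1/18$. Hence
$Q(\hat\beta/2,\hat\beta)=2(1+2/\hat\beta)(\Phi+2/\hat\beta)<1/8$, and Theorem
\ref{thm:main} applies.
\end{proof}

\subsection{Comparison with earlier work}

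\subsubsection{A counterexample}
As $\beta\to\infty$ we have $Q(\sqrt\beta,\beta)\to\Phi$. Theorem \ref{thm:main}
therefore covers every $\Phi<1$, provided that the data are standard under a
large enough $\hat\beta$. A one-step example in the spirit of \cite{CFJ} shows
that $\Phi=1$ cannot be allowed.

Let $\varepsilon=\pm1$ with equal probabilities, and let
$X^\circ:=\varepsilon\one_{[1,\infty)}$ generate the filtration. Take $T=1$,
$X^\natural=0$, $C=\one_{[1,\infty)}$ and $f(t,y,z,u)=zX^\circ_t$. With
$r=\theta^\natural=0$ and $\theta^\circ=1$, the data are standard under every
$\hat\beta$, and $\Phi=1$. Here $\mathcal H^{2,\perp}=\{0\}$, so for $t<1$
equation \eqref{eq:bsde} reads $Y_t=\xi+Z_1\varepsilon-Z_1\varepsilon=\xi$. If
$\xi=\varepsilon$ there is no adapted solution. If $\xi=0$, then $Z_1$ is
arbitrary.

\subsubsection{Related literature}
Several ingredients of our proof are borrowed. Estimating the linear equation by
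conditional expectations, a weighted Cauchy--Schwarz inequality and Doob's
inequality, without It\^o's formula, is the method of \cite{EH} and \cite{PPS}.
The closest work is \cite{PR}, to which we owe the exact use of
$L^2$-orthogonality at predictable times, and where the threshold $\Phi<1$ is
obtained in this generality. Fixed point problems for a single unknown appear in
Liang, Lyons and Qian \cite{LLQ} and in Cheridito and Nam \cite{CN}. Indexing by
the level of $A$ is related to the change of variables in \cite{PPS} and to the
time change of O, Kim and Pak \cite{OKP}.

The simplification comes from the order of the steps. In \cite{PPS}, increasing
exponentials of $A$ are integrated against $\ud A$. This requires a lemma on
generalized inverses and produces the factors $\e^{(\delta-\gamma)\Phi}$, which
then call for a minimization in two variables. In \cite{PR,PST} these integrals
are handled by changing the weight to a stochastic exponential and computing
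with such exponentials. Here only decreasing exponentials are integrated against
$\ud A$, and for them the jumps have a favourable sign. The increasing weight
enters last, through the Lebesgue integral \eqref{eq:cake}. A single inequality,
\eqref{eq:level}, then covers $Y$ and the martingale part together.

The results of \cite{PR} also allow reflection and dependence on $Y_-$, which we
do not treat. On the other hand, their weight $\mathcal E(\beta A)$ can be smaller
than $\e^{\beta A}$ by an unbounded factor, so they do not directly give the
integrability asserted in Corollary \ref{cor:pps}.

\subsection{A priori estimates}\label{sec:est}

\begin{lemma}\label{lem:est}
Let $0<\gamma<\beta$, $\xi\in\mathbb L^2_\beta$ and $g\in\mathbb L^2_\beta(A)$.
Exactly one quadruple $S=\Sigma(\xi,g)$ satisfies
\begin{equation}\label{eq:lin}
 Y_t=\xi+\int_t^Tg_s\,\ud A_s-(M_T-M_t),\qquad t\ge0 .
\end{equation}
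The map $\Sigma$ is linear, and
\begin{align}
 \|S\|_\beta^2&\le Q(\gamma,\beta)
   \big(\gamma\|\xi\|^2_{\mathbb L^2_\beta}+\|g\|^2_{A,\beta}\big),\label{eq:main}\\
 \E\sup_t\e^{\beta A_t}|Y_t|^2&\le
   4\|\xi\|^2_{\mathbb L^2_\beta}+\frac4\beta\|g\|^2_{A,\beta}.\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa:=\Phi+1/\gamma$. For $a\in\R$, define the integrable random variable
\[
 R_a:=\one_{\{A_T\ge a\}}\gamma\e^{\gamma A_T}|\xi|^2
 +\int_0^T\one_{\{A_s\ge a\}}\e^{\gamma A_s}|g_s|^2\,\ud A_s .
\]
For any interval $I$, the Cauchy--Schwarz inequality gives
\[
 \Big(|\xi|+\int_I|g|\,\ud A\Big)^2\le
 \Big(\frac{\e^{-\gamma A_T}}\gamma+\int_I\e^{-\gamma A}\ud A\Big)
 \Big(\gamma\e^{\gamma A_T}|\xi|^2+\int_I\e^{\gamma A}|g|^2\ud A\Big).
\]
By Lemma \ref{lem:path} we thus have, pathwise and whenever $A_t\ge a$,
\begin{equation}\label{eq:cs}
 \Big(|\xi|+\int_{(t,\infty)}|g|\,\ud A\Big)^2\le\frac{\e^{-\gamma A_t}}\gamma R_a,
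 \qquad
 \Big(|\xi|+\int_{[t,\infty)}|g|\,\ud A\Big)^2\le\kappa\,\e^{-\gamma a}R_a .
\end{equation}
Taking $t=a=0$ shows that $V:=\xi+\int_0^Tg\,\ud A$ is well defined and square
integrable. Equation \eqref{eq:lin} is then equivalent to
\begin{equation}\label{eq:rep}
 M_t=\E[V|\G_t]-\E[V|\G_0],\qquad
 Y_t=\E[V|\G_t]-\int_0^tg\,\ud A=\E\Big[\xi+\int_t^Tg\,\ud A\,\Big|\,\G_t\Big].
\end{equation}
Existence, uniqueness and linearity now follow from Lemma \ref{lem:dec}.

Fix $a\in\R$ and let $\tau:=\inf\{t\ge0:A_t\ge a\}$. Since $A$ is increasing and
right-continuous, $\llbracket\tau,\infty\llbracket\,=\{A\ge a\}$. This set is
predictable, so $\tau$ is a predictable time.

\smallskip
$\bullet$ \emph{The martingale above level $a$.} Taking left limits in
\eqref{eq:lin} gives
\[
 Y_{\tau-}+(M_T-M_{\tau-})=\xi+\int_{[\tau,\infty)}g\,\ud A
 \qquad\text{on }\{\tau<\infty\}.
\]
The variable $Y_{\tau-}\one_{\{\tau<\infty\}}$ is $\G_{\tau-}$-measurable. By
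\ref{P1}, the two terms on the left, restricted to $\{\tau<\infty\}$, are
therefore orthogonal in $L^2$, and each has norm at most that of their sum. The
It\^o isometry and the second bound in \eqref{eq:cs} yield
\[
 \E\int_0^T\one_{\{A_t\ge a\}}\,\ud\Tr\langle M\rangle_t
 =\E\big[\one_{\{\tau<\infty\}}|M_T-M_{\tau-}|^2\big]
 \le\kappa\,\e^{-\gamma a}\,\E[R_a].
\]

$\bullet$ \emph{The process $Y$ above level $a$.} By \eqref{eq:rep}, Jensen's
inequality and the first bound in \eqref{eq:cs}, we have
$|Y_t|^2\le\gamma^{-1}\e^{-\gamma A_t}\E[R_a|\G_t]$ on $\{A_t\ge a\}$. By
right-continuity, this holds almost surely for all $t\ge\tau$ at once. Now
\ref{P2} and Lemma \ref{lem:path} give
\[
 \E\int_0^T\one_{\{A_t\ge a\}}|Y_t|^2\ud A_t
 \le\frac1\gamma\,\E\Big[R_a\int_{[\tau,\infty)}\e^{-\gamma A_t}\ud A_t\Big]
 \le\frac\kappa\gamma\,\e^{-\gamma a}\,\E[R_a].
\]

$\bullet$ \emph{Integration over the level.} Adding the last two displays, we
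obtain
\begin{equation}\label{eq:level}
 \E\int_0^T\one_{\{A_t\ge a\}}\big(|Y_t|^2\ud A_t+\ud\Tr\langle M\rangle_t\big)
 \le\Big(1+\frac1\gamma\Big)\kappa\,\e^{-\gamma a}\,\E[R_a].
\end{equation}
Multiply by $\beta\e^{\beta a}$ and integrate over $a\in\R$. By Tonelli's
theorem and \eqref{eq:cake}, the left side becomes $\|S\|_\beta^2$, while
\[
 \int_\R\beta\e^{(\beta-\gamma)a}\,\E[R_a]\,\ud a
 =\frac{\beta}{\beta-\gamma}
  \big(\gamma\|\xi\|^2_{\mathbb L^2_\beta}+\|g\|^2_{A,\beta}\big).
\]
This proves \eqref{eq:main}.

\smallskip
$\bullet$ \emph{The supremum.} The definition of $R_0$ and the bounds
\eqref{eq:cs} remain valid for $\gamma=\beta$. With that choice, \eqref{eq:rep}
gives $\e^{\beta A_t/2}|Y_t|\le\beta^{-1/2}\,\E[R_0^{1/2}|\G_t]$. Doob's
$L^2$-inequality then yields \eqref{eq:sup}.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
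Let $\beta\in(\gamma,\hat\beta]$ satisfy $Q(\gamma,\beta)<1$. The data are also
standard under $\beta$. We first show that there is exactly one solution with
$\|S\|_\beta<\infty$.

For a quadruple $S$, put $F(S):=\alpha^{-2}f(\cdot,Y,Z,U)$. Since
$\ud A=\alpha^2\ud C$, equation \eqref{eq:bsde} is \eqref{eq:lin} with
$g=F(S)$. Since $r\le\alpha^4$ and $\theta^\circ,\theta^\natural\le\alpha^2$,
condition \ref{F3} gives
\[
 |F(S)-F(S')|^2\,\ud A\le|Y-Y'|^2\,\ud A
 +\big(\|(Z-Z')c\|^2+\tn{U-U'}^2\big)\,\ud C .
\]
Hence $\|F(S)-F(S')\|_{A,\beta}\le\|S-S'\|_\beta$ by Lemma \ref{lem:dec}. Also
$\|F(0)\|_{A,\beta}<\infty$ by \ref{F5}. So $F(S)\in\mathbb L^2_\beta(A)$
whenever $\|S\|_\beta<\infty$, and such an $S$ is a solution if and only if
$S=\Sigma(\xi,F(S))$. The solutions of finite norm are therefore exactly the
quadruples $\Sigma(\xi,g)$ for which $g$ is a fixed point of
\[
 \Gamma:\mathbb L^2_\beta(A)\longrightarrow\mathbb L^2_\beta(A),\qquad
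 \Gamma(g):=F(\Sigma(\xi,g)).
\]
By linearity and \eqref{eq:main},
\[
 \|\Gamma(g)-\Gamma(g')\|^2_{A,\beta}\le\|\Sigma(0,g-g')\|_\beta^2
 \le Q(\gamma,\beta)\,\|g-g'\|^2_{A,\beta}.
\]
Banach's theorem gives exactly one fixed point, which proves the claim.

Taking $\beta=\hat\beta$, we obtain a unique solution $S$ with
$\|S\|_{\hat\beta}<\infty$. By \eqref{eq:sup}, it also satisfies
$\|S\|_{\star,\hat\beta}<\infty$.

Finally, let $S'$ be any solution with $\|S'\|_{\star,\hat\beta}<\infty$. By
continuity of $Q$, there is $\beta\in(\gamma,\hat\beta)$ with
$Q(\gamma,\beta)<1$. Lemma \ref{lem:path}, applied with exponent
$\hat\beta-\beta$, gives
\[
 \int_0^T\e^{\beta A_t}|Y'_t|^2\ud A_t
 \le\Big(\sup_t\e^{\hat\beta A_t}|Y'_t|^2\Big)\int_0^T\e^{-(\hat\beta-\beta)A_t}\ud A_t
 \le\frac{1}{\hat\beta-\beta}\,\sup_t\e^{\hat\beta A_t}|Y'_t|^2 .
\]
Thus $\|S'\|_\beta$ and $\|S\|_\beta$ are both finite, and $S'=S$ by the claim.
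\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:dec}}

Arguing componentwise, we may assume $d=1$. We use the classical fact that
\[
 \mathcal L:=\{Z\cdot X^\circ:Z\in\mathbb H^{2,\circ}\}\qquad\text{and}\qquad
 \mathcal K:=\{U\star\widetilde\mu:U\in\mathbb H^{2,\natural}\}
\]
are stable subspaces of $\mathcal H^2(\R)$
\cite[Chapitre IV, (4.35) and (4.46)]{J}. In particular they are closed, and a
martingale that is orthogonal to one of them for the inner product $\E[M_TL_T]$
has zero predictable bracket with each of its elements.

Let $X$ be a component of $X^\circ$ and let $L=U\star\widetilde\mu\in\mathcal K$.
The martingale $L$ is purely discontinuous, with
$\Delta L_t=\one_D(t)U_t(\Delta X^\natural_t)-\widehat U_t$. Hence
\[
 \E[X_TL_T]=\E\sum_{t>0}\Delta X_t\Delta L_t
 =\E\sum_{t>0}\one_D(t)\big(U_t(\Delta X^\natural_t)-\widehat U_t\big)\Delta X_t
 -\E\sum_{t>0}\one_{D^c}(t)\,\widehat U_t\,\Delta X_t .
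\]
Both sums on the right are dominated by the integrable variable
$\sum_t|\Delta X_t\Delta L_t|$. The first has mean zero by \eqref{eq:orth}. The
second is carried by $\{\Delta C>0\}$, which is a countable disjoint union of
graphs of predictable times \cite[I.2.24]{JS}. Let $\sigma$ be one of these
times. On $\{\sigma<\infty\}$,
\[
 \E[\one_{D^c}(\sigma)\Delta X_\sigma|\G_{\sigma-}]
 =\E[\Delta X_\sigma|\G_{\sigma-}]-\E[\one_D(\sigma)\Delta X_\sigma|\G_{\sigma-}]=0,
\]
by \ref{P1} and by \eqref{eq:orth} with
$W=\one_B\one_{\llbracket\sigma\rrbracket}$, $B\in\G_{\sigma-}$. As
$\widehat U_\sigma$ is $\G_{\sigma-}$-measurable, the second sum has mean zero
as well.

So $\langle X^\circ,L\rangle=0$ for all $L\in\mathcal K$, and then
$\langle Z\cdot X^\circ,L\rangle=0$ for all $Z\in\mathbb H^{2,\circ}$
\cite[III.6.4]{JS}. The closed subspaces $\mathcal L$ and $\mathcal K$ are thus
orthogonal. By stability, $\mathcal H^{2,\perp}$ is the orthogonal complement of
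their sum among the martingales starting at $0$. The projection theorem gives a
unique, linear decomposition of $M$ into three terms, whose mutual brackets
vanish. The identities \eqref{eq:iso} then give the uniqueness of $Z$ and $U$ and
the formula for $\langle M\rangle$. \qed

\end{document}
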